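\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DN}{\Delta^N_{\infty}}
\newcommand{\Dp}{\Delta^+_{\infty}}
\newcommand{\Dm}{\Delta^-_{\infty}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[$C^1$ regularity for the normalized infinity Laplacian]
{An elementary proof of $C^1$ regularity for the\\ inhomogeneous normalized infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Crasta and Fragal\`a: on a bounded convex domain, the solution of $-\DN u=1$ with zero boundary values has a concave square root and is of class $C^1$. Both properties come from one first order inequality, which is stable under convex combinations. The same inequality shows that $\nabla u$ is locally H\"older continuous with exponent $1/3$.
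\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, bounded and convex. We consider the problem
\begin{equation}\label{f:dir}
\begin{cases}
-\DN u=1 & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\DN u=|\nabla u|^{-2}\ip{\nabla^2u\,\nabla u}{\nabla u}$ is the normalized infinity Laplacian, understood in the viscosity sense. The equation describes the continuum value of tug-of-war with constant running payoff, and \eqref{f:dir} has exactly one solution \cite{PSSW, LW, AS2}.

Most of the regularity theory for this operator concerns the homogeneous equation. Its solutions are $C^{1,\alpha}$ in the plane \cite{ESa} and differentiable in every dimension \cite{ESm}, and a $C^{1,\alpha}$ estimate in dimension $n\ge3$ has recently been announced in \cite{OAI}. None of these results is used here.

For problem \eqref{f:dir}, Crasta and Fragal\`a \cite[Theorems 6 and 16]{CF} proved that $u^{1/2}$ is concave and that $u\in C^1(\Omega)$. They follow the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}. Having introduced a restricted notion of solution for the equation satisfied by $-u^{1/2}$, they show that under an interior sphere condition the envelope is not spanned by boundary points. They then transfer the equation to the envelope through the matrix inequality of \cite[Proposition 1]{ALL}, apply the comparison principle of \cite{AS2}, and remove the sphere condition by approximating the domain. Differentiability is deduced afterwards from an estimate for semiconcave functions taken from \cite{CF0}. K\"uhn \cite{Ku} extended the concavity result, under the sphere condition, to a class of operators containing the normalized $p$-Laplacian. His proof also rests on a boundary lemma, the matrix inequality and a comparison principle.

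The purpose of this note is to prove both results (Theorems \ref{t:conc} and \ref{t:reg}) directly from the definition of solution. Set $v=u^{1/2}$. We observe that, if an affine function with gradient $p$ touches $v$ from above at $x$, then for every $s>0$ there is a point $y$ with
\[
|y-x|\le s\,v(x),\qquad v(y)\ge \gamma\, v(x),
\]
where $\gamma$ is an explicit number depending only on $s$ and $|p|$. Both bounds are \emph{linear} in $v(x)$, so the concave envelope of $v$ inherits them by averaging. Boundary points need no attention, since they do not move. The inherited property forces the envelope to be $C^1$, and then to coincide with $v$.

No transformed equation, second order jets, matrix inequalities, boundary estimates or approximation of $\Omega$ are involved, and the comparison argument is carried out in full. The only results we quote are textbook facts about convex sets and concave functions. A few more lines give $u\in C^{1,1/3}_{\rm loc}(\Omega)$, which appears to be new.

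Several ingredients are borrowed. The use of the envelope comes from \cite{ALL} and, for this problem, from \cite{CF}. The idea that concavity and the equation together exclude corners is due to \cite{CF0, CF}. Comparison with cones, and the slope estimates it yields, go back to Crandall, Evans and Gariepy \cite{CEG}; the quadratic cones we need are those of \cite{PSSW, LW, AS2}. Weights proportional to $v$ are familiar, at the level of Hessians, from Kennington's concavity principle \cite{Ke}. Our comparison argument adapts the device of maximizing over balls of Armstrong and Smart \cite{AS1, AS2}.

Section \ref{s:prel} contains the definition of solution and the comparison with cones. Power-concavity is proved in Section \ref{s:conc}, and Section \ref{s:reg} deals with the regularity of the gradient.

\section{Preliminaries}\label{s:prel}

Let $\varphi$ be of class $C^2$ near a point $x$. If $\nabla\varphi(x)\ne0$, both $\Dp\varphi(x)$ and $\Dm\varphi(x)$ stand for $\DN\varphi(x)$. If $\nabla\varphi(x)=0$, they stand respectively for the largest and the smallest eigenvalue of $\nabla^2\varphi(x)$.

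\begin{definition}\label{d:sol}
A function $u\in C(\Ob)$ vanishing on $\partial\Omega$ is a \emph{solution} of \eqref{f:dir} if, for every $x\in\Omega$ and every $\varphi$ of class $C^2$ near $x$,
\begin{itemize}
\item[(i)] $-\Dp\varphi(x)\le1$ whenever $u-\varphi$ has a local maximum at $x$;
\item[(ii)] $-\Dm\varphi(x)\ge1$ whenever $u-\varphi$ has a local minimum at $x$.
\end{itemize}
\end{definition}

By a cut-off, this is equivalent to the definition with global test functions used in \cite{CF}. From now on $u$ is a solution. Taking $\varphi=0$ in (ii), we see that \emph{$u$ has no local minimum in $\Omega$}; in particular, $u>0$ in $\Omega$. We extend $u$ by zero to $\R^n$ and set
\[
u^r(x):=\max_{\Bb_r(x)}u,\qquad u_r(x):=\min_{\Bb_r(x)}u .
\]
These are continuous functions of $x$.

The next lemma is a form of the known comparison with quadratic cones (cf.\ \cite[Theorem 2.2]{LW} and \cite[Lemma 5.1]{AS2}).

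\begin{lemma}\label{l:cones}
Let $x\in\Omega$, $r>0$ and $\rho:=|y-x|\le r$. Then
\begin{equation}\label{f:above}
u(y)-u(x)\le\frac{\rho}{r}\big(u^r(x)-u(x)\big)+\frac{\rho(r-\rho)}{2}.
\end{equation}
If moreover $\Bb_r(x)\subset\Omega$, then
\begin{equation}\label{f:below}
u(y)-u(x)\ge\frac{\rho}{r}\big(u_r(x)-u(x)\big)+\frac{\rho(r-\rho)}{2}.
\end{equation}
\end{lemma}

\begin{proof}
For $c\ge0$ and $\kappa>0$, put
\[
\psi(t):=u(x)+\frac tr\big(c-u(x)\big)+\frac{\kappa}{2}\,t(r-t),\qquad \varphi(\xi):=\psi(|\xi-x|).
\]
Let $\xi\neq x$ and $t=|\xi-x|$. If $\psi'(t)\ne0$, then $\Delta_\infty^\pm\varphi(\xi)=-\kappa$. If $\psi'(t)=0$, the eigenvalues of $\nabla^2\varphi(\xi)$ are $-\kappa$ and (for $n\ge 2$) zero, so that still $\Dm\varphi(\xi)=-\kappa$.

Take $c=u^r(x)$ and $\kappa>1$. Suppose that the maximum of $u-\varphi$ over $\Bb_r(x)$ is positive, and let it be attained at $\xi$. Then $t=|\xi-x|\in(0,r)$ and $0\le\psi(t)<u(\xi)\le\psi(r)$. Hence $\xi\in\Omega$ and, $\psi$ being concave, $\psi'(t)>0$. This contradicts (i). Thus $u\le\varphi$ in $\Bb_r(x)$, and \eqref{f:above} follows as $\kappa\downarrow1$.

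Take now $c=u_r(x)$ and $\kappa<1$. A negative minimum of $u-\varphi$ over $\Bb_r(x)$ would be attained in $B_r(x)\setminus\{x\}$, contradicting (ii). Thus $u\ge\varphi$ in $\Bb_r(x)$, and \eqref{f:below} follows as $\kappa\uparrow1$.
\end{proof}

We shall use the following facts from \cite[Theorems 17.2, 23.4, 25.1 and 25.5]{Ro}. The convex hull of a compact set is compact. If $V\colon\Ob\to\R$ is concave and $z\in\Omega$, the set of supergradients
\[
\partial V(z):=\{p\in\R^n:\ V(y)\le V(z)+\ip{p}{y-z}\ \text{ for all }y\in\Ob\}
\]
is nonempty and convex. If it is a singleton for every $z\in\Omega$, then $V\in C^1(\Omega)$.

\section{Power-concavity of the solution}\label{s:conc}

\begin{theorem}\label{t:conc}
Let $u$ solve \eqref{f:dir} in a bounded convex open set $\Omega\subset\R^n$. Then $v:=u^{1/2}$ is concave on $\Ob$ and belongs to $C^1(\Omega)$.
\end{theorem}

The proof has three steps.
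\begin{itemize}
\item[Step 1.] We estimate the growth of $v$ near a point where an affine function touches it from above.
\item[Step 2.] We average this estimate to obtain it for the concave envelope $V$ of $v$, and deduce that $V\in C^1(\Omega)$.
\item[Step 3.] We show that $V=v$.
\end{itemize}

\medskip\noindent\textbf{Step 1.} For $s>0$ and $p\in\R^n$, let
\[
\gamma(s,p):=\Big(\max\Big\{1+2s|p|-\frac{s^2}{2},\,0\Big\}\Big)^{1/2}.
\]

\begin{lemma}\label{l:growth}
Let $\ell$ be an affine function with gradient $p$ such that $\ell\ge v$ on $\Ob$, and let $\ell(x)=v(x)$ at some $x\in\Ob$. Then for every $s>0$ there is $y\in\Ob$ with
\[
|y-x|\le s\,v(x),\qquad v(y)\ge\gamma(s,p)\,v(x).
\]
\end{lemma}

\begin{proof}
If $x\in\partial\Omega$, take $y=x$. Otherwise set $r:=s\,v(x)>0$, and choose a unit vector $e$ with $\ip pe=|p|$. For small $\rho>0$, the point $z:=x-\rho e$ lies in $\Omega$ and $0\le v(z)\le v(x)-\rho|p|$. Squaring, and applying \eqref{f:above} with center $z$, we get
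\[
2v(x)|p|-\rho|p|^2\le\frac{u(x)-u(z)}{\rho}\le\frac{u^r(z)-u(z)}{r}+\frac{r-\rho}{2}.
\]
As $\rho\downarrow0$, this gives
\[
u^r(x)\ge u(x)+2r\,v(x)|p|-\frac{r^2}{2}=v(x)^2\Big(1+2s|p|-\frac{s^2}{2}\Big).
\]
Take for $y$ a maximum point of $u$ in $\Bb_r(x)$. It lies in $\Omega$, because $u(y)\ge u(x)>0$.
\end{proof}

\noindent\textbf{Step 2.} For $z\in\Ob$, let $V(z)$ be the largest $t$ such that $(z,t)$ belongs to the convex hull of the graph of $v|_{\Ob}$. This hull is compact and convex, so $V$ is well defined, upper semicontinuous and concave on $\Ob$. Moreover $V\ge v$, and every $z\in\Ob$ has a finite representation
\begin{equation}\label{f:rep}
z=\sum_i\lambda_ix_i,\qquad V(z)=\sum_i\lambda_iv(x_i),\qquad x_i\in\Ob,\quad\lambda_i>0,\quad\sum_i\lambda_i=1 .
\end{equation}
If one of the $x_i$ lies in $\Omega$, then so does $z$. Therefore $V=0$ on $\partial\Omega$. We write $U:=V^2$.

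\begin{lemma}\label{l:env}
For every $z\in\Omega$, $p\in\partial V(z)$ and $r>0$, there is $y\in\Ob$ with
\begin{equation}\label{f:key}
|y-z|\le r,\qquad U(y)\ge U(z)+2r\,V(z)|p|-\frac{r^2}{2}.
\end{equation}
Moreover, $V\in C^1(\Omega)$.
\end{lemma}

\begin{proof}
The affine function $\ell:=V(z)+\ip{p}{\cdot-z}$ satisfies $\ell\ge v$ on $\Ob$, and \eqref{f:rep} gives $\sum_i\lambda_i\ell(x_i)=\sum_i\lambda_iv(x_i)$. Hence $\ell(x_i)=v(x_i)$ for all $i$. Apply Lemma \ref{l:growth} at each $x_i$ with the same $s:=r/V(z)$, and call $y_i$ the resulting points. Then $y:=\sum_i\lambda_iy_i\in\Ob$ satisfies
\[
|y-z|\le s\sum_i\lambda_iv(x_i)=r,\qquad V(y)\ge\sum_i\lambda_iv(y_i)\ge\gamma(s,p)\,V(z).
\]
Squaring the last inequality, we obtain \eqref{f:key}.

If also $q\in\partial V(z)$, then $U(y)\le(V(z)+r|q|)^2$. Comparing with \eqref{f:key} and letting $r\downarrow0$, we find $|p|\le|q|$. Thus all the elements of the convex set $\partial V(z)$ have the same norm, and so it is a singleton. It follows that $V\in C^1(\Omega)$.
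\end{proof}

\noindent\textbf{Step 3.} Suppose that $V\ne v$. Then there are $x_0\in\Omega$ and $\theta>1$ such that $m:=U(x_0)-\theta u(x_0)>0$. The set $\{U\ge m\}$ is a compact subset of $\Omega$; fix $r>0$ such that its distance from $\partial\Omega$ exceeds $2r$. By upper semicontinuity, the function
\[
\Phi(x,y):=U(x)-\theta u(y),\qquad x,y\in\Ob,\quad|x-y|\le r,
\]
has a maximum point $(x,y)$. Since $U(x)\ge m$, we have $\Bb_{2r}(x)\subset\Omega$. The point $y$ minimizes $u$ over $\Bb_r(x)$, and $u$ has no local minimum in $\Omega$, so $|y-x|=r$. We set $b:=|\nabla U(x)|=2V(x)|\nabla V(x)|$ and estimate $u(x)-u(y)$ from both sides.

By Lemma \ref{l:env}, there is $x'\in\Bb_r(x)$ with $U(x')\ge U(x)+rb-r^2/2$. The inequality $\Phi(x',x)\le\Phi(x,y)$ then gives
\begin{equation}\label{f:low}
\theta\big(u(x)-u(y)\big)\ge rb-\frac{r^2}{2}.
\end{equation}

Next, for $0<\eps<r$, let $y_\eps$ minimize $u$ over $\Bb_{r+\eps}(x)$. Choose $x_\eps$ on the segment $[x,y_\eps]$ with $|x_\eps-x|\le\eps$ and $|x_\eps-y_\eps|\le r$. The inequality $\Phi(x_\eps,y_\eps)\le\Phi(x,y)$ gives
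\[
\theta\big(u(y)-u(y_\eps)\big)\le U(x)-U(x_\eps)\le b\eps+o(\eps).
\]
On the other hand, \eqref{f:below} in the ball $\Bb_{r+\eps}(x)$, with $\rho=r$, can be rearranged as
\[
u(x)-u(y)\le r\,\frac{u(y)-u(y_\eps)}{\eps}-\frac{r(r+\eps)}{2}.
\]
Combining the last two inequalities and letting $\eps\downarrow0$, we obtain
\[
\theta\big(u(x)-u(y)\big)\le rb-\theta\,\frac{r^2}{2}.
\]
Since $\theta>1$, this contradicts \eqref{f:low}. Hence $v=V$, which is concave and, by Lemma \ref{l:env}, of class $C^1$ in $\Omega$. Theorem \ref{t:conc} is proved. \qed

\section{$C^1$ regularity and H\"older continuity of the gradient}\label{s:reg}

\begin{theorem}\label{t:reg}
Let $u$ solve \eqref{f:dir} in a bounded convex open set $\Omega\subset\R^n$. Then $u\in C^1(\Omega)$. Moreover, $\nabla u$ is locally H\"older continuous in $\Omega$ with exponent $1/3$.
\end{theorem}

\begin{proof}
Since $u=v^2$, the first assertion is contained in Theorem \ref{t:conc}.

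As $\nabla u=2v\nabla v$, for the second one it suffices to estimate $\nabla v$ on a compact set $K\subset\Omega$. Below, $C$ denotes constants depending only on $v$ and $K$. Let $x,x'\in K$, $p:=\nabla v(x)$ and $p':=\nabla v(x')$. We may assume that $p\ne p'$ and $|p|\ge|p'|$. Set
\[
q:=\frac{p+p'}{2},\qquad r:=\big(|p-p'|\,|x-x'|\big)^{1/2}\in(0,C].
\]
By concavity, for all $y\in\Ob$ we have $v(y)\le v(x)+\ip{p}{y-x}$ and
\[
v(y)\le v(x)+\ip{p}{x'-x}+\ip{p'}{y-x'}\le v(x)+\ip{p'}{y-x}+r^2 .
\]
Averaging, we get $v(y)\le v(x)+\ip{q}{y-x}+r^2$. Since $V=v$, inequality \eqref{f:key} at the point $x$ yields
\[
v(x)^2+2r\,v(x)|p|-\frac{r^2}{2}\le\big(v(x)+r|q|+r^2\big)^2 .
\]
As $\min_Kv>0$, it follows that $|p|-|q|\le Cr$. By the parallelogram law,
\[
\frac{|p-p'|^2}{4}=\frac{|p|^2+|p'|^2}{2}-|q|^2\le(|p|+|q|)(|p|-|q|)\le Cr .
\]
Squaring and recalling the definition of $r$, we conclude that $|p-p'|^3\le C|x-x'|$.
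\end{proof}

We close with the two auxiliary statements through which \cite{CF} passes from power-concavity to differentiability. Neither was needed above.

\begin{remark}
The solution is locally semiconcave \cite[Proposition 13]{CF}. Indeed, let $K\subset\Omega$ be compact and convex, and $M:=\max_K|\nabla v|$. Squaring $v(y)\le v(x)+\ip{\nabla v(x)}{y-x}$ gives $u(y)\le u(x)+\ip{\nabla u(x)}{y-x}+M^2|y-x|^2$ for $x,y\in K$. Hence $u-M^2|\cdot|^2$ is concave on $K$.
\end{remark}

\begin{remark}
Theorem 16 of \cite{CF} also states that a locally semiconcave viscosity solution $w$ of $-\ip{\nabla^2w\,\nabla w}{\nabla w}=f(x,w)$ is of class $C^1$. For completeness, here is their argument in condensed form. Let $w-C|\cdot|^2$ be concave near a given point, say $0$, and suppose that it has more than one supergradient there. A nontrivial segment does not lie on a sphere, so there are two supergradients $p\pm d$ of different norms; that is, $\ip pd\ne0$. For every $c>0$ and all $x$ close enough to $0$,
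\[
w(x)-w(0)\le\ip px-|\ip dx|+C|x|^2\le\ip px-c\ip dx^2+C|x|^2 .
\]
Using the right-hand side as a test function gives $2c\ip pd^2-2C|p|^2\le f(0,w(0))$, which is false for large $c$. Supergradients are therefore unique at every point, and $w$ is of class $C^1$.
\end{remark}

\end{document}
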